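\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calW}{\mathcal W}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\ii}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\newcommand{\oP}{o_{\P}}
\newcommand{\OP}{O_{\P}}

\title[A second phase transition in random partitions]{Universal second-order fluctuations and a second phase transition in growing random partitions}
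\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy

\begin{abstract}
Garza and Wang recently described the second-order behavior of the number of components of size $j_n\to\infty$ in the Chinese restaurant process. The limit is an Ornstein--Uhlenbeck process below the size $n^{\alpha/(1+\alpha)}$ and an $M/M/\infty$ queue at that size. Their proof relies on exchangeability. We show that these limits are universal. They hold when a component of size $j$ grows at a rate of order $j^\gamma$, $0<\gamma\le1$, and new components are created by any history-dependent rule, under growth conditions on the number of components and on the total weight. This covers Simon's model and affine and sublinear preferential attachment trees, throughout the subcritical and critical regimes.

For $\gamma>1/2$ we establish a second phase transition, at larger sizes, which governs the ranking of the components. Below it, the tail counts converge, jointly in size and time, to the solution of the stochastic heat equation. In a range of sizes below it, the size at a given rank follows a fractional Brownian motion with Hurst index $1/4$. At the transition the limit is a Poisson system of Brownian motions, and above it the set of leading components is frozen. The second critical size is $n^{2\alpha/(1+2\alpha)}$ for the Chinese restaurant process and $n^{2/5}$ for the Barab\'asi--Albert tree.
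\end{abstract}
\maketitle

\section{Introduction and main results}

Random partitions in which large components grow faster than small ones are basic objects of combinatorial probability. The best known are generated by the Chinese restaurant process \cite{pitman}, by Simon's model of word frequencies \cite{simon}, and by preferential attachment trees \cite{BA,RTV}, where a component is the set of half-edges at a vertex. In each case the first statistic of interest is the number $C_j(n)$ of components of size $j$ after $n$ steps. For fixed $j$ there is an extensive limit theory; see for example \cite{karlin,BF,wang,janson,IKM}.

Much less is known when $j=j_n\to\infty$. Consider the Chinese restaurant process with parameters $\alpha\in(0,1)$ and $\theta>-\alpha$. Banderier, Kuba and Wallner \cite{BKW} found that $C_{j_n}(n)$ diverges, has a mixed Poisson limit, or vanishes, according to whether $j_n$ is much smaller than, comparable to, or much larger than $n^{\alpha/(1+\alpha)}$. Garza and Wang \cite{GW} then obtained the second-order behavior on the time scale $n(1+t/j_n)$: an Ornstein--Uhlenbeck process in the subcritical regime, under a $\log\log n$ restriction, and an $M/M/\infty$ queue in the critical regime. They condition on the asymptotic frequencies, which turns the partition into an infinite urn scheme, so their method needs exchangeability.

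For the Barab\'asi--Albert tree, Brightwell and Luczak \cite{BL} proved that $C_j(n)$ is concentrated within $O(\sqrt{nj^{-3}\log n}+\log n)$, and suggested that the true order of the fluctuations is $\sqrt{nj^{-3}}$. Poisson and normal limits for high degrees are known for the random recursive tree \cite{ABE}, in which attachment is uniform. We know of no published counterpart of the theorems of \cite{GW} for a preferential attachment tree.

This paper makes two contributions. First, we prove that the limits in \cite{GW} hold for a class of growing partitions that contains all three of the models named at the outset. Second, we show that models in this class undergo a second phase transition, which cannot be seen from the count of a single size. The first transition occurs where components stop having equal sizes. The second occurs where they stop overtaking one another.

We begin with the class of models. Let $(\calF_n)_{n\in\N}$ be a filtration. At step $n$ there are $K_n$ components, numbered in order of creation, with $\calF_n$-measurable sizes $X_1(n),\dots,X_{K_n}(n)$. At step $1$ there is a fixed number of components, all of size one. At each later step, at most one existing component grows by one unit and at most one component of size one is created. Both may happen at the same step. We require that
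\begin{equation}\label{eq:model}
\P\left(X_\ell(n+1)=X_\ell(n)+1\mid\calF_n\right)=\eta_n\,w_{X_\ell(n)},\qquad \ell\le K_n,
\end{equation}
where $(w_j)_{j\in\N}$ are positive constants and $\eta_n>0$ is $\calF_n$-measurable. The creation of components may depend on the past in any way. Set $\kappa_n:=\sum_{l<n}\eta_l$. Throughout we assume the following, almost surely and with possibly random implied constants.
\begin{enumerate}
\item[(A1)] $w_j\sim bj^\gamma$ for some $b>0$ and $\gamma\in(0,1]$.
\item[(A2)] $K_n/n^\alpha\to S$ for some $\alpha\in(0,1]$ and some random variable $S\in(0,\infty)$.
\item[(A3)] $\eta_n=O(1/n)$ and $\kappa_n=\log n+Z_0+O(n^{-\beta})$, for some $\beta\in(0,1/2)$ and some random variable $Z_0$. If $\gamma=1$, then also $b\le1$ and $\beta>b\alpha/(b+\alpha)$.
\end{enumerate}
One further condition is used only to make the centering explicit.
\begin{enumerate}
\item[(A4)] $\kappa_n=\log n+Z_0+O(n^{-1/2})$ almost surely, and $\E|K_n-Sn^\alpha|=O(n^{\alpha/2})$.
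\end{enumerate}
In Appendix \ref{sec:examples} we check (A1)--(A4) for the Chinese restaurant process, Simon's model and affine preferential attachment trees. We check (A1)--(A3) for every preferential attachment tree whose attachment function is asymptotic to $j^\gamma$ with $0<\gamma<1$.

Let $H_j(n):=\sum_{i\ge j}C_i(n)$, and let $\nu_\ell$ be the step at which component $\ell$ is created. Let $E_1,E_2,\dots$ be i.i.d.\ standard exponential variables on an auxiliary space with probability $\P'$ and expectation $\E'$. Set
\[
U_{i,j}:=\sum_{l=i}^{j-1}\frac{E_l}{w_l},\qquad q_j:=\E'e^{-\alpha U_{1,j}}=\prod_{l<j}\frac{w_l}{w_l+\alpha}.
\]
For the Chinese restaurant process, $q_j$ is the tail of the Sibuya distribution. Since (A2) contains no rate, the centering must in general involve the creation steps. We use
\begin{equation}\label{eq:centering}
\bar H_j(n):=\sum_{\ell\le K_n}\P'(U_{1,j}\le\kappa_n-\kappa_{\nu_\ell}),\qquad \bar C_j(n):=\bar H_j(n)-\bar H_{j+1}(n).
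\end{equation}

Given $j_n\to\infty$, put $k_n:=n^\alpha q_{j_n}$. One should think of $k_n$ as the order of the rank of a component of size $j_n$. Each of our two theorems has its own scale $\delta_n$, and its regime is determined by
\[
\rho_n:=k_n\delta_n.
\]
In the supercritical regime we need the side condition
\begin{equation}\label{eq:side}
k_n\to\infty\quad\text{and}\quad\delta_n\ge n^{-\beta'}\text{ for some $\beta'\in(0,\beta)$ and all large $n$}.
\end{equation}
It holds automatically in the other regimes (Lemma \ref{lem:scales}). We write $\Rightarrow$ for stable convergence, that is, convergence in distribution jointly with every $\calF_\infty$-measurable random variable.

\begin{theorem}[First transition]\label{thm:1}
Let $j_n\to\infty$, $\delta_n:=1/w_{j_n}$ and $s_n(t):=\lfloor n(1+\delta_nt)\rfloor\vee1$.
\begin{enumerate}[(i)]
\item (Subcritical regime) If $\rho_n\to\infty$, then in $D(\R)$ with the local $J_1$ topology,
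\[
\left(\frac{C_{j_n}(s_n(t))-\bar C_{j_n}(s_n(t))}{\sqrt{\alpha S\rho_n}}\right)_{t\in\R}\Rightarrow(\zeta(t))_{t\in\R},
\]
where $\zeta$ is the centered Gaussian process with covariance $e^{-|t-t'|}$, independent of $\calF_\infty$. Under (A4), $\bar C_j(n)$ may be replaced by $Sn^\alpha(q_j-q_{j+1})$.
\item (Critical regime) If $\rho_n\to c\in(0,\infty)$, then $(C_{j_n}(s_n(t)))_{t\in\R}$ converges stably in $D(\R)$. Given $\calF_\infty$, the limit is a stationary $M/M/\infty$ queue with arrival rate $\alpha Sc$ and service rate one.
\item (Supercritical regime) If $\rho_n\to0$ and \eqref{eq:side} holds, then for each $L>0$, with probability tending to one, $C_{j_n}(s_n(t))=0$ for all $|t|\le L$.
\end{enumerate}
\end{theorem}

For the Barab\'asi--Albert tree, part (i) gives Gaussian fluctuations on the scale $\sqrt{4nj_n^{-3}}$ for all $1\ll j_n\ll n^{1/3}$. This confirms the order suggested in \cite{BL}.

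We turn to the second transition. Assume $\gamma>1/2$ and take
\begin{equation}\label{eq:delta2}
\delta_n:=\Big(\sum_{l\ge j_n}w_l^{-2}\Big)^{1/2}.
\end{equation}
On the time scale $\log n$, a component needs time about $\sum_{l=j_n}^{i-1}1/w_l$ to grow from size $j_n$ to size $i$. Over its entire future it deviates from this schedule by an amount of order $\delta_n$. We therefore observe the tail counts along the schedule. For $u\in[0,1)$ and $x\in\R$ set
\[
j_n(u):=\left\lfloor\frac{j_n}{(1-u)^{1/(2\gamma-1)}}\right\rfloor,\qquad
s_n(u,x):=\bigg\lfloor n\exp\bigg(\sum_{l=j_n}^{j_n(u)-1}\frac1{w_l}+\delta_nx\bigg)\bigg\rfloor\vee1,
\]
and
\[
h_n(u,x):=H_{j_n(u)}(s_n(u,x))-H_{j_n}(n).
\]
Define $\bar h_n$ in the same way from $\bar H$. The interval $u\in[0,1)$ covers the whole future. For the Chinese restaurant process, $j_n(u)\approx j_n/(1-u)$ and $s_n(u,x)\approx n(1+x/\sqrt{j_n})/(1-u)$.

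Let $\B$ be a standard Brownian motion. Let $\fh$ be the continuous centered Gaussian field on $[0,1]\times\R$ with $\fh(0,0)=0$ and
\begin{equation}\label{eq:SHE}
\E\left(\fh(u,x)-\fh(u',x')\right)^2=\E\left|x-x'+\B_{|u-u'|}\right|.
\end{equation}
This is the solution of the stochastic heat (Edwards--Wilkinson) equation $\partial_u\fh=\frac12\partial_x^2\fh+\dot W$, driven by space-time white noise and started from an independent two-sided standard Brownian motion.

\begin{theorem}[Second transition]\label{thm:2}
Let $\gamma>1/2$, $j_n\to\infty$, and let $\delta_n$ be as in \eqref{eq:delta2}. Fix $L>0$.
\begin{enumerate}[(i)]
\item (Subcritical regime) If $\rho_n\to\infty$, then
\[
\frac{h_n-\bar h_n}{\sqrt{\alpha S\rho_n}}\Rightarrow\fh\qquad\text{in }\ell^\infty([0,1)\times[-L,L]),
\]
with $\fh$ independent of $\calF_\infty$. Under (A4), $\bar H_j(n)$ may be replaced by $Sn^\alpha q_j$.
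\item (Critical regime) If $\rho_n\to c\in(0,\infty)$, then in the sense of finite-dimensional distributions,
\[
h_n(u,x)\Rightarrow\sum_a\left(\ind{z_a+\B^a_u\le x}-\ind{z_a\le0}\right).
\]
Here, given $\calF_\infty$, the $z_a$ form a Poisson process on $\R$ of rate $\alpha Sc$ and the $\B^a$ are independent standard Brownian motions.
\item (Supercritical regime) If $\rho_n\to0$ and \eqref{eq:side} holds, then with probability tending to one the set of components of size at least $j_n(u)$ at step $s_n(u,x)$ is the same for all $u\in[0,1)$ and $|x|\le L$.
\end{enumerate}
\end{theorem}

Convergence in $\ell^\infty$ is meant as in \cite[Section 1.5]{vdVW}. The critical sizes in the linear examples are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
Model & First transition & Second transition\\\hline
Chinese restaurant process & $n^{\alpha/(1+\alpha)}$ & $n^{2\alpha/(1+2\alpha)}$\\
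Simon's model, innovation probability $p$ & $n^{(1-p)/(2-p)}$ & $n^{2(1-p)/(3-p)}$\\
Attachment proportional to degree${}+a$ & $n^{1/(3+a)}$ & $n^{2/(5+2a)}$
\end{tabular}
\end{center}
For sublinear attachment the transitions are best located by rank. They occur at $k_n\asymp(\log n)^{\gamma/(1-\gamma)}$ and at $k_n\asymp(\log n)^{(\gamma-1/2)/(1-\gamma)}$.

Theorem \ref{thm:2} has a consequence for the ranked sizes $X_1^\downarrow(n)\ge X_2^\downarrow(n)\ge\cdots$ that needs neither \eqref{eq:centering} nor (A4). We follow the rank $r_n:=H_{j_n}(n)$, which is the last rank whose size at step $n$ is at least $j_n$.

\begin{corollary}\label{cor:rank}
In the setting of Theorem \ref{thm:2}, suppose that $\rho_n\to\infty$ and $\rho_n\delta_n^2\to0$. Then, for the uniform topology on compact subsets of $(0,1)$,
\[
\left(\sqrt{\alpha S\rho_n}\;\frac{X^\downarrow_{r_n}(s_n(u,0))-j_n(u)}{\delta_nw_{j_n(u)}}\right)_{u\in(0,1)}\Rightarrow(\fh(u,0))_{u\in(0,1)}.
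\]
The limit is a fractional Brownian motion with Hurst index $1/4$ and variance $\sqrt{2u/\pi}$.
\end{corollary}

An individual component fluctuates around $j_n(u)$ on the scale $\delta_nw_{j_n(u)}$, so the size at a fixed rank is more rigid by a factor of order $\sqrt{\rho_n}$. The range of the corollary is $n^{2\alpha/(3+2\alpha)}\ll j_n\ll n^{2\alpha/(1+2\alpha)}$ for the Chinese restaurant process and $n^{2/7}\ll j_n\ll n^{2/5}$ for the Barab\'asi--Albert tree. In both cases it contains the first critical size.

\begin{remark}
Let $(P_\ell)_{\ell\in\N}$ be the asymptotic frequencies of the Chinese restaurant process. For fixed $n$ and $x$, as $u\uparrow1$, the count $H_{j_n(u)}(s_n(u,x))$ converges almost surely to $\#\{\ell:P_\ell\ge p_ne^{-\delta_nx}\}$, where $p_n\sim j_n/n$. So the terminal profile of the stochastic heat equation is the fluctuation of the Poisson--Dirichlet frequencies near $j_n/n$. This fluctuation is negligible for the count of a single size \cite[Proposition 1.3]{GW}, but here it is of leading order.
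\end{remark}

The limits in Theorem \ref{thm:2} are known for systems of independent particles on the line. See Harris \cite{harris} and D\"urr, Goldstein and Lebowitz \cite{DGL} for tagged particles, and Sepp\"al\"ainen \cite{sepp} and Kumar \cite{kumar} for currents across characteristics. The scale $\sum1/w_l$ and the role of the condition $\sum w_l^{-2}<\infty$ appear in the work of Dereich and M\"orters \cite{DM} on the vertex of maximal degree. For independent Poisson counts with means $n\ell^{-1/\alpha}$, Dyer and Owen \cite{DO} showed that the observed ranking is correct up to rank $n^{\alpha/(1+2\alpha)}$, within a logarithmic factor. This is the rank of our second transition for the Chinese restaurant process. Affine attachment with general creation steps, drawn in advance, is studied in \cite{BRO}.

We end the introduction with a comment on the method. In continuous time each component is a pure birth process, but two obstacles prevent a reduction to independent particles. First, one cannot condition on the creation times, since in a preferential attachment tree they are exactly the growth times of the older components. Instead we use a product martingale, which yields a version of Jakubowski's principle of conditioning \cite{jak}. Second, the time of step $n$ is random and depends on the jumps being counted. We predict it from a much earlier step, and prove a density estimate that is uniform over its possible values.

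Our limit theorems are stable rather than quenched, so they do not contain the quenched statements of \cite{GW}. We also do not treat the static composition schemes of \cite{BKW}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains the decoupling lemma and the estimates common to all regimes. Section \ref{sec:sub} treats the subcritical regime and Section \ref{sec:crit} the other two. The examples are verified in Appendix \ref{sec:examples}.

\section{Preliminary results}\label{sec:prelim}

\subsection{The Poissonized model}
We use the classical embedding in continuous time \cite{AK,RTV}. Let $(\mathsf e_n)_{n\in\N}$ be i.i.d.\ standard exponential variables independent of $\calF_\infty$. Set $\tau_1:=0$ and $\tau_{n+1}:=\tau_n+\eta_n\mathsf e_n$, and perform step $n$ at time $\tau_n$. Then
\[
\tau_n=\kappa_n+Z_1+\varepsilon_n,\qquad Z_1:=\sum_{l\ge1}\eta_l(\mathsf e_l-1),\qquad\varepsilon_n:=-\sum_{l\ge n}\eta_l(\mathsf e_l-1).
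\]
By Doob's inequality,
\begin{equation}\label{eq:eps}
\E\Big(\sup_{l\ge n}\varepsilon_l^2\;\Big|\;\calF_\infty\Big)\le4\sum_{l\ge n}\eta_l^2=O(1/n).
\end{equation}
The Borel--Cantelli lemma along powers of two gives $\varepsilon_n=O(n^{-\beta})$ almost surely.

Let $T_\ell(i)$ be the time at which component $\ell$ reaches size $i$. Write $T_\ell:=T_\ell(1)$ and $N(s):=\#\{\ell:T_\ell\le s\}$ for $s\in\R$. With $Z:=Z_0+Z_1$ and $W:=Se^{-\alpha Z}$, conditions (A2) and (A3) give, almost surely,
\begin{equation}\label{eq:clock}
\tau_n=\log n+Z+O(n^{-\beta})\qquad\text{and}\qquad N(s)\sim We^{\alpha s}\text{ as }s\to\infty.
\end{equation}
In particular, $\Omega_B:=\{N(s)\le Be^{\alpha s}\text{ for all }s\}$ has probability tending to one as $B\to\infty$.

Let $(\calG_t)_{t\ge0}$ be the filtration that during $[\tau_n,\tau_{n+1})$ records $\calF_n$ and $\tau_1,\dots,\tau_n$. During this interval the next step occurs at rate $1/\eta_n$. By \eqref{eq:model}, a component of size $i$ therefore grows with intensity $w_i$. We use two properties.
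\begin{enumerate}
\item[(P1)] For every finite stopping time $R\ge T_\ell$, given $\calG_R$, component $\ell$ evolves after $R$ as a pure birth process with rates $(w_i)$.
\item[(P2)] No two components grow at the same time.
\end{enumerate}

\subsection{A decoupling lemma}
Let $R_0$ and $R_\ell\ge R_0\vee T_\ell$, $\ell\in\N$, be finite stopping times. Write $\E_\ell$ and $\P_\ell$ for conditioning on $\calG_{R_\ell}$. We call a family of bounded random variables $(\xi_\ell)$ \emph{admissible} if each $\xi_\ell$ is measurable with respect to $\calG_{R_\ell}$ and the trajectory of component $\ell$ after $R_\ell$. For a real admissible family set
\[
M:=\sum_\ell(\xi_\ell-\E_\ell\xi_\ell),\qquad V:=\sum_\ell\E_\ell\xi_\ell^2.
\]
Whenever we use $M$, both $\sum_\ell|\xi_\ell|$ and $\sum_\ell\E_\ell|\xi_\ell|$ are assumed finite almost surely. Let $\psi(x):=e^{\ii x}-1-\ii x$. Part (ii) below is an inequality of Freedman's type \cite{freedman}, and the proof of part (iii) follows the idea of \cite{jak}.

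\begin{lemma}\label{lem:dec}
\begin{enumerate}[(i)]
\item If $\xi_1,\dots,\xi_r$ are admissible, complex valued, and $\E_\ell\xi_\ell=1$, then $\E(\xi_1\cdots\xi_r\mid\calG_{R_0})=1$.
\item If the $\xi_\ell$ are real and admissible and $|\xi_\ell|\le1$, then for all $v,y>0$,
\[
\P\left(|M|\ge2\sqrt{vy}+2y,\ V\le v\right)\le2e^{-y}.
\]
\item Let the stopping times and the real admissible family depend on $n$. Suppose that $\P_\ell(\xi_\ell\ne0)\le\pi_n$ for all $\ell$, with constants $\pi_n\to0$. Suppose that there are $\calG_{R_0}$-measurable variables $B_n$ and $G_n$, with $(B_n)$ tight and $\operatorname{Re}G_n\le0$, such that $\P(V>B_n)\to0$ and $\sum_\ell\E_\ell\psi(\xi_\ell)-G_n\to0$ in probability. Then
\[
\E(e^{\ii M}\mid\calG_{R_0})-e^{G_n}\to0\quad\text{in probability.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bounded martingale $M_\ell(t):=\E(\xi_\ell\mid\calG_t)$ equals $1$ for $t\le R_\ell$. After $R_\ell$ it can be computed from (P1). Suppose that component $\ell$ has size $i$, and that time $a$ has elapsed since the later of $R_\ell$ and its last jump. Then
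\[
M_\ell(t)=\int_a^\infty g(y)\,w_ie^{-w_i(y-a)}\,\d y,
\]
where $g(y)$ is the conditional mean of $\xi_\ell$ when the current holding time equals $y$. The function $g$ does not change until the component jumps. So $M_\ell$ has locally finite variation and jumps only when component $\ell$ grows. By (P2) and integration by parts, $M_1\cdots M_r$ is a local martingale. It is bounded, equals $1$ at $R_0$, and has terminal value $\xi_1\cdots\xi_r$. Optional stopping gives the claim.

(ii) Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\E_\ell e^{\lambda\xi_\ell}\le\exp(\lambda\E_\ell\xi_\ell+\lambda^2\E_\ell\xi_\ell^2)$ for $|\lambda|\le1$. Apply (i) to $e^{\lambda\xi_\ell}/\E_\ell e^{\lambda\xi_\ell}$ and use Fatou's lemma to get $\E e^{\lambda M-\lambda^2V}\le1$. Now use Markov's inequality with $\lambda=\pm\min(1,\sqrt{y/v})$.

(iii) Fix $B>0$, and replace $\xi_\ell$ by $0$ on the event
\[
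\Big\{\sum_{\ell':R_{\ell'}\le R_\ell}\E_{\ell'}\xi_{\ell'}^2>B\Big\}\in\calG_{R_\ell}.
\]
The new family is admissible and has $V\le B$. It agrees with the old family whenever the old $V$ is at most $B$. For the new family put $\chi_\ell:=\E_\ell e^{\ii(\xi_\ell-\E_\ell\xi_\ell)}$ and $\chi:=\prod_\ell\chi_\ell$. We have $|\E_\ell e^{\ii\xi_\ell}-1|\le2\pi_n$, and $|\E_\ell e^{\ii\xi_\ell}-1|^2\le\pi_n\E_\ell\xi_\ell^2$ by the Cauchy--Schwarz inequality. Hence
\[
\log\chi_\ell=\E_\ell\psi(\xi_\ell)+O(\pi_n\E_\ell\xi_\ell^2).
\]
For large $n$, all partial products of the $\chi_\ell$ thus have modulus in $[e^{-B},1]$. By (i) and dominated convergence, $\E(e^{\ii M}/\chi\mid\calG_{R_0})=1$. Therefore
\[
\left|\E(e^{\ii M}\mid\calG_{R_0})-e^{G_n}\right|\le e^B\,\E\left(|\chi-e^{G_n}|\mid\calG_{R_0}\right).
\]
On the $\calG_{R_0}$-measurable event $\{B_n\le B\}$, the two families differ with probability tending to zero, and the right-hand side tends to zero in $L^1$. Let $B\to\infty$.
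\end{proof}

\subsection{Key estimates}
We prove the two theorems together, and drop the subscript $n$ from $j,k,\delta,\rho$. Put $\bar\rho:=\rho\vee1$. Let $I:=\{j,j+1\}$ in the setting of Theorem \ref{thm:1}, where $\delta\asymp j^{-\gamma}$. Let $I:=\{j,j+1,\dots\}$ in the setting of Theorem \ref{thm:2}, where $\delta\asymp j^{1/2-\gamma}$. For $i\in I$ set
\[
\Delta(i):=\sum_{l=j}^{i-1}\frac1{w_l},\qquad D(i):=\frac{U_{j,i}-\Delta(i)}\delta,\qquad D^*:=\sup_{i\in I}|D(i)|.
\]
In both settings $D$ is a martingale with independent increments and total variance one. Since $\E'e^{x(E_1-1)}\le e^{x^2}$ for $|x|\le1/2$, Doob's $L^2$ inequality applied to $e^{\pm D/4}$ gives
\begin{equation}\label{eq:Dstar}
\E'e^{D^*/2}\le C.
\end{equation}
Constants $C$ do not depend on $n$, and all estimates are for large $n$.

\begin{lemma}\label{lem:scales}
If $k\to\infty$, then $\min(k,j)\le n^{\beta'}$ for some $\beta'<\beta$ and all large $n$. If $\liminf\rho>0$, then \eqref{eq:side} holds and $k/n=o(\delta)$.
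\end{lemma}

\begin{proof}
If $\gamma<1$, then $\alpha\log n\ge\log(1/q_j)\asymp j^{1-\gamma}$, so $j=n^{o(1)}$. If $\gamma=1$, then $q_j=j^{-\alpha/b+o(1)}$, so
\begin{equation}\label{eq:nkj}
n=k^{1/\alpha}j^{1/b+o(1)}\ge\min(k,j)^{1/\alpha+1/b+o(1)}.
\end{equation}
With (A3), this proves the first claim.

Suppose $\liminf\rho>0$. Then $k\to\infty$, and since $\delta\ge1/w_j$ we have $1/\delta=O(\min(k,j))$. So \eqref{eq:side} holds. Next, $k/(n\delta)\le n^{\alpha-1}q_jw_j$, which tends to zero if $\gamma<1$. If $\gamma=1$, this bound equals $n^{\alpha-1}j^{1-\alpha/b+o(1)}$. For $\alpha=1$ it tends to zero because (A3) then forces $b<1$. For $\alpha<1$ it tends to zero because $b\le1$ and $n\ge j^{3/2+o(1)}$ by \eqref{eq:nkj}.
\end{proof}

We may now assume \eqref{eq:side} in all regimes. Fix $\beta''\in(\beta',\beta)$ and set
\[
m:=\lceil\delta^{-1/\beta''}\rceil,\qquad t_*:=\tau_m+\log(n/m).
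\]
Then $m\to\infty$, $m\le j^C$, and $n/m\ge j^{c_1}$ for some $c_1>0$. By \eqref{eq:clock}, almost surely $t_*-\log n\to Z$ and
\begin{equation}\label{eq:predict}
\sup_{n'\ge m}\left|\tau_{n'}-t_*-\log(n'/n)\right|=O(m^{-\beta})=o(\delta).
\end{equation}
Thus $t_*$ is a $\calG_{\tau_m}$-measurable prediction of $\tau_n$ with error $o(\delta)$.

Let $f_{i,i'}$ be the density of $U_{i,i'}$. The continuous-time analogue of $\bar H_i$ is
\[
A_i(s):=\E'N(s-U_{1,i}),\qquad\text{with derivative}\quad A_i'(s)=\sum_\ell f_{1,i}(s-T_\ell).
\]

\begin{lemma}\label{lem:mean}
On $\Omega_B$, for $i\ge3$, the function $A_i'$ is locally Lipschitz and $A_i'(s)+|A_i''(s)|\le CBe^{\alpha s}q_i$ for almost every $s$. Moreover, almost surely, $A_j'(t_*+y)/k\to\alpha Se^{\alpha y}$ locally uniformly in $y$.
\end{lemma}

\begin{proof}
The density $f_{1,3}$ is bounded and Lipschitz on $\R$ and vanishes on $(-\infty,0]$. Hence $A_3'+|A_3''|\le CN$. The bounds follow from $A_i(s)=\E'A_3(s-U_{3,i})$ and $\E'e^{-\alpha U_{3,i}}=q_i/q_3$.

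By \eqref{eq:clock}, the function
\[
g(s):=e^{-\alpha s}A_3'(s)=e^{-\alpha s}\int_0^\infty N(s-y)f_{1,3}'(y)\,\d y
\]
is bounded and tends to $W\int_0^\infty e^{-\alpha y}f_{1,3}'(y)\,\d y=\alpha Wq_3$ as $s\to\infty$. We have $A_j'(s)=\E'[e^{\alpha(s-U_{3,j})}g(s-U_{3,j})]$. Splitting according to whether $s-U_{3,j}\ge a$ gives
\[
|A_j'(s)-\alpha We^{\alpha s}q_j|\le\frac{e^{\alpha s}q_j}{q_3}\sup_{s'\ge a}|g(s')-\alpha Wq_3|+2e^{\alpha a}\|g\|_\infty.
\]
Since $We^{\alpha t_*}q_j\sim Sk\to\infty$, it remains to let $n\to\infty$ and then $a\to\infty$.
\end{proof}

We shall restart each component when it reaches an intermediate size $j_*$. This size must be small enough to leave much randomness before size $j$. It must also be large enough that the relevant components reach it only after $t_*$ is known.

\begin{lemma}\label{lem:cut}
There exist $c_2\in(0,1)$ and $c_3>0$ such that, with $j_*:=\lfloor j^{1-c_2}\rfloor$ and $\sigma^2:=\sum_{l=j_*}^{j-2}w_l^{-2}$, we have $\delta/\sigma\le j^{-c_3}$ and
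\begin{equation}\label{eq:early}
m\,\P'\left(U_{j_*,j}+\delta D^*\ge\log(n/m)-1\right)\to0.
\end{equation}
\end{lemma}

\begin{proof}
For any $c_2\in(0,1)$, the ratio $\sigma^2/\delta^2$ is at least of order $j$ in the first setting, and is of order $j^{c_2(2\gamma-1)}$ in the second. For fixed $\lambda>0$, Markov's inequality and \eqref{eq:Dstar} bound the expression in \eqref{eq:early} by
\[
C_\lambda\,m\,(m/n)^\lambda\exp\bigg(\sum_{l=j_*}^{j-1}\Big(\frac\lambda{w_l}+\frac{\lambda^2}{w_l^2}\Big)\bigg).
\]
If $\gamma=1$, this is at most $j^{C-\lambda(c_1-c_2/b)+o(1)}$. Take $c_2<bc_1$ and then $\lambda$ large.

If $\gamma<1$, take $\lambda=1$. Since $k\ge1$, we have $n\ge q_j^{-1/\alpha}\ge\exp\sum_{l<j}(w_l^{-1}-w_l^{-2})$. So the bound is at most
\[
Cm^2\exp\bigg(-\sum_{l<j_*}\frac1{w_l}+2\sum_{l<j}\frac1{w_l^2}\bigg).
\]
The first sum has order $j^{(1-c_2)(1-\gamma)}$ and the second is $O(j^{(1-2\gamma)_+}\log j)$. Since $(1-2\gamma)_+<1-\gamma$ and $m\le j^C$, any small enough $c_2$ works.
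\end{proof}

A log-concave density with variance $\sigma^2$ is bounded by $1/\sigma$; see \cite{BC}. Convolutions of exponential densities are log-concave, so
\begin{equation}\label{eq:density}
\|f_{j_*,j}\|_\infty\le\|f_{j_*,j-1}\|_\infty\le1/\sigma.
\end{equation}
Restarting at size $j_*$ replaces $A_j'$ by
\[
\Lambda(s):=\sum_\ell f_{j_*,j}(s-T_\ell(j_*)).
\]
The next estimate is uniform in $s$, which is what allows us to use it near the random time $t_*$.

\begin{lemma}\label{lem:local}
We have $\sup_{s\in\R}e^{-|s-t_*|}\,\delta\,|\Lambda(s)-A_j'(s)|=\oP(\sqrt{\bar\rho})$.
\end{lemma}

\begin{proof}
Let $g(s):=\sum_\ell f_{j_*,j-1}(s-T_\ell(j_*))-A_{j-1}'(s)$. For fixed $s$, take $R_0=0$, $R_\ell=T_\ell$ and $\xi_\ell=\sigma f_{j_*,j-1}(s-T_\ell(j_*))\in[0,1]$. Then $M=\sigma g(s)$. By Lemma \ref{lem:mean}, on $\Omega_B$ we have $V\le\sigma A_{j-1}'(s)\le CB\sigma ke^{\alpha(s-\log n)}$. Integrating the tail bound in Lemma \ref{lem:dec}(ii) gives, for every $p\ge2$,
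\[
\E\left(|g(s)|^p\mathbf 1_{\Omega_B}\right)\le C_{p,B}\left(\sqrt{k/\sigma}+1/\sigma\right)^pe^{p|s-\log n|/2}.
\]
Hence $\tilde g(s):=e^{-|s-\log n|}g(s)$ satisfies $\|\tilde g\|_{L^p(\R)}=\OP(\sqrt{k/\sigma}+1/\sigma)$.

With $w=w_{j-1}$ we have $\Lambda(s)-A_j'(s)=\int_0^\infty we^{-wy}g(s-y)\,\d y$. By H\"older's inequality, for all $s$,
\[
e^{-|s-\log n|}|\Lambda(s)-A_j'(s)|\le\int_0^\infty we^{-(w-1)y}|\tilde g(s-y)|\,\d y\le Cj^{1/p}\|\tilde g\|_{L^p(\R)}.
\]
After multiplication by $\delta$, the right-hand side is $\OP(j^{1/p}(\sqrt{\rho\delta/\sigma}+\delta/\sigma))$. This is $\oP(\sqrt{\bar\rho})$ if $p>2/c_3$. Finally, $t_*-\log n$ is almost surely bounded.
\end{proof}

\subsection{Sums over components}
Attach to component $\ell$ the coordinates
\[
z_\ell:=\frac{T_\ell(j)-t_*}\delta,\qquad D_\ell(i):=\frac{T_\ell(i)-T_\ell(j)-\Delta(i)}\delta,\quad i\in I.
\]
By (P1), each $D_\ell$ has the law of $D$. A measurable function $\phi(z,D)$, which may depend on $n$, is called \emph{$L$-local} if $|\phi(z,D)|\le L\ind{|z|\le L+D^*}$. For such $\phi$ define
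\[
\Sigma[\phi]:=\sum_\ell\phi(z_\ell,D_\ell),\qquad\mu[\phi]:=\int_\R\E'\phi(z,D)\,\d z,
\]
\[
A[\phi]:=\delta\int_\R A_j'(t_*+\delta z)\,\E'\phi(z,D)\,\d z,
\]
and define $\Lambda[\phi]$ like $A[\phi]$, with $\Lambda$ in place of $A_j'$. For $\delta<1/4$ the integrals converge by \eqref{eq:Dstar}. The sum has finitely many nonzero terms, because $T_\ell\ge\alpha^{-1}\log\ell-O(1)$, while $D_\ell^*\le3\log\ell$ for all large $\ell$ by the Borel--Cantelli lemma.

Call component $\ell$ \emph{late} if $T_\ell(j_*)\ge\tau_m$, and \emph{early} otherwise. From here to the end of Section \ref{sec:crit} we take
\[
R_0:=\tau_m,\qquad R_\ell:=T_\ell(j_*)\vee\tau_m,\qquad\xi_\ell[\phi]:=\phi(z_\ell,D_\ell)\ind{\ell\text{ is late}}.
\]
This family is admissible because $t_*$ is $\calG_{\tau_m}$-measurable. Let $M[\phi]:=\sum_\ell(\xi_\ell[\phi]-\E_\ell\xi_\ell[\phi])$.

\begin{proposition}\label{prop:main}
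Fix $L$. Uniformly over $L$-local $\phi$,
\begin{equation}\label{eq:decomp}
\Sigma[\phi]=A[\phi]+M[\phi]+\oP(\sqrt{\bar\rho})\qquad\text{and}\qquad A[\phi]=\alpha S\rho\,\mu[\phi]+\oP(\rho).
\end{equation}
Moreover, for every deterministic sequence of real $L$-local functions $\phi$,
\begin{equation}\label{eq:cf}
\E\left(e^{\ii M[\phi]/\sqrt{\bar\rho}}\mid\calG_{\tau_m}\right)-\exp\left(\alpha S\rho\,\mu[\psi(\phi/\sqrt{\bar\rho})]\right)\to0\quad\text{in probability.}
\end{equation}
\end{proposition}

\begin{proof}
The contribution of component $\ell$ to $\Lambda[\phi]$ is
\begin{equation}\label{eq:contribution}
\E'\phi\left(\frac{T_\ell(j_*)+U_{j_*,j}-t_*}\delta,D\right).
\end{equation}
If $\ell$ is late, this is a version of $\E_\ell\xi_\ell[\phi]$ by (P1), and it is the version we use.

If $\ell$ is early, then $\ell\le K_m\le Cm$ and $t_*-T_\ell(j_*)>\log(n/m)$. In that case $|z_\ell|\le L+D_\ell^*$ implies
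\[
T_\ell(j)-T_\ell(j_*)+\delta D_\ell^*\ge\log(n/m)-1.
\]
By \eqref{eq:early} and a union bound over $\ell\le Cm$, with probability tending to one no early component contributes to any $\Sigma[\phi]$. For the same reason, the early components contribute $o(1)$ in total to $\Lambda[\phi]$. Together with Lemma \ref{lem:local} and \eqref{eq:Dstar}, this gives
\begin{equation}\label{eq:comp}
\sum_\ell\E_\ell\xi_\ell[\phi]=\Lambda[\phi]+o(1)=A[\phi]+\oP(\sqrt{\bar\rho})
\end{equation}
uniformly in $\phi$. The first relation in \eqref{eq:decomp} follows. For the second, note that
\[
|A[\phi]-\alpha S\rho\,\mu[\phi]|\le C\rho\int_\R\left|A_j'(t_*+\delta z)/k-\alpha S\right|e^{-|z|/2}\,\d z.
\]
The integral tends to zero almost surely, by Lemma \ref{lem:mean} and dominated convergence.

To prove \eqref{eq:cf}, apply Lemma \ref{lem:dec}(iii) to $\xi_\ell=\xi_\ell[\phi]/\sqrt{\bar\rho}$. By \eqref{eq:density} and \eqref{eq:contribution}, $\P_\ell(\xi_\ell\ne0)\le C\delta/\sigma\to0$. The functions $\phi^2$ and $\bar\rho\,\psi(\phi/\sqrt{\bar\rho})$ are $L'$-local for a fixed $L'$. So \eqref{eq:decomp} and \eqref{eq:comp} give
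\[
V\le CS+\oP(1),\qquad\sum_\ell\E_\ell\psi(\xi_\ell)=\alpha S\rho\,\mu[\psi(\phi/\sqrt{\bar\rho})]+\oP(1).
\]
Here $\rho\,\mu[\psi(\phi/\sqrt{\bar\rho})]$ is bounded and has nonpositive real part. We may therefore replace $S$ by the $\calG_{\tau_m}$-measurable variable $K_m/m^\alpha$, and the hypotheses of the lemma are met.
\end{proof}

Since $\calF_m\subset\calG_{\tau_m}$ and $m\to\infty$, every limit obtained from \eqref{eq:cf} is stable.

We finally record the link with the original model. For $i\in I$ and $x\in\R$ set
\[
\phi_{i,x}(z,D):=\ind{z+D(i)\le x}-\ind{z\le0}.
\]
This function is $L$-local when $L\ge|x|\vee1$, and $\phi_{j,0}=0$. For a step $n'$ put
\[
x(i,n'):=\frac{\log(n'/n)-\Delta(i)}\delta,\qquad\hat x(i,n'):=\frac{\tau_{n'}-t_*-\Delta(i)}\delta,
\]
and let $\calW_L:=\{(i,n')\in I\times\N:|x(i,n')|\le L\}$. On $\calW_L$ we have $n'\ge n/2\ge m$, so \eqref{eq:predict} gives
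\begin{equation}\label{eq:xhat}
\sup_{\calW_L}|\hat x-x|\to0\quad\text{almost surely.}
\end{equation}
Component $\ell$ has size at least $i$ at step $n'$ if and only if $z_\ell+D_\ell(i)\le\hat x(i,n')$. Also, $A_i(s)=\E'A_j(s-\Delta(i)-\delta D(i))$. Hence, with $\phi=\phi_{i,\hat x(i,n')}-\phi_{j,\hat x(j,n)}$,
\begin{equation}\label{eq:identity}
H_i(n')-H_j(n)=\Sigma[\phi]\qquad\text{and}\qquad A_i(\tau_{n'})-A_j(\tau_n)=A[\phi].
\end{equation}

\section{The subcritical regime}\label{sec:sub}
Throughout this section $\rho\to\infty$.

\subsection{Convergence of the Poissonized model}
Let $v(i):=\E'D(i)^2\in[0,1]$, and equip $I\times[-L,L]$ with the metric
\[
d((i,x),(i',x')):=|x-x'|+|v(i)-v(i')|^{1/2}.
\]

\begin{proposition}\label{prop:gauss}
\begin{enumerate}[(i)]
\item If $\phi$ is real and $L$-local and $\mu[\phi^2]\to v_0$, then $M[\phi]/\sqrt{\alpha S\rho}$ converges stably to a centered normal variable with variance $v_0$, independent of $\calF_\infty$.
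\item For every $\epsilon>0$, with the supremum over $\mathbf x,\mathbf x'\in I\times[-L,L]$,
\[
\lim_{r_0\to\infty}\limsup_{n\to\infty}\P\Big(\sup_{d(\mathbf x,\mathbf x')\le2^{-r_0}}|M[\phi_{\mathbf x}-\phi_{\mathbf x'}]|>\epsilon\sqrt\rho\Big)=0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{eq:cf}, since $\rho\,\mu[\psi(\phi/\sqrt\rho)]=-\mu[\phi^2]/2+O(\rho^{-1/2})$.

For (ii) we use chaining. By Lemmas \ref{lem:mean} and \ref{lem:local}, the event
\[
\Omega_{n,B}:=\{\Lambda(t_*+y)\le Bke^{|y|}\text{ for all }y\in\R\}
\]
satisfies $\lim_{B\to\infty}\liminf_n\P(\Omega_{n,B})=1$. Fix $B$; constants below may depend on $B$ and $L$.

For $\mathcal B\subset I\times[-L,L]$, let $\omega_{\mathcal B}(z,D)$ be the indicator that $z$ lies in the smallest closed interval containing $\{x-D(i):(i,x)\in\mathcal B\}$. Then $|\phi_{\mathbf x}-\phi_{\mathbf x'}|\le\omega_{\mathcal B}$ for $\mathbf x,\mathbf x'\in\mathcal B$. The interval lies in $[-L-D^*,L+D^*]$. By Doob's inequality its length has $L^2(\P')$ norm at most $5\operatorname{diam}\mathcal B$. By the Cauchy--Schwarz inequality and \eqref{eq:Dstar}, on $\Omega_{n,B}$,
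\begin{equation}\label{eq:bracket}
\sum_\ell\E_\ell\xi_\ell[\omega_{\mathcal B}]\le\Lambda[\omega_{\mathcal B}]\le C\rho\operatorname{diam}\mathcal B.
\end{equation}

For each $r\in\N$ choose a $2^{-r}$-net $\mathcal N_r$ with at most $C8^r$ points. Let $\Phi_r$ consist of
\begin{itemize}
\item the functions $\phi_{\mathbf x}-\phi_{\mathbf x'}$ with $\mathbf x,\mathbf x'\in\mathcal N_r\cup\mathcal N_{r+1}$ and $d(\mathbf x,\mathbf x')\le3\cdot2^{-r}$;
\item the functions $\omega_{\mathcal B}$, with $\mathcal B$ a closed ball of radius $2^{-r}$ centered in $\mathcal N_r$.
\end{itemize}
Then $|\Phi_r|\le C64^r$. Apply Lemma \ref{lem:dec}(ii) with $y=5r$, bounding $V$ by \eqref{eq:bracket}. Outside an event of probability at most $C\sum_{r\ge r_0}(64e^{-5})^r$, we have on $\Omega_{n,B}$
\[
|M[\phi]|\le C\left(\sqrt{\rho r2^{-r}}+r\right)\qquad\text{for all }r\ge r_0\text{ and }\phi\in\Phi_r.
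\]
Join each point to its nearest points in $\mathcal N_{r_0},\dots,\mathcal N_{r_1}$, where $r_1:=\lceil\log_2\rho\rceil$. For the last link, if $\mathbf x$ and $\mathbf x'$ lie in a ball $\mathcal B$ of generation $r_1$, then
\[
|M[\phi_{\mathbf x}-\phi_{\mathbf x'}]|\le M[\omega_{\mathcal B}]+2\Lambda[\omega_{\mathcal B}]\le Cr_1.
\]
So the supremum in (ii) is at most $C\sqrt\rho\sum_{r\ge r_0}\sqrt{r2^{-r}}+Cr_1^2$. Since $r_1^2=o(\sqrt\rho)$, the claim follows.
\end{proof}

\subsection{De-Poissonization}
It remains to express the centering in terms of the original model.

\begin{lemma}\label{lem:center}
Uniformly over $(i,n')\in\calW_L$,
\[
A_i(\tau_{n'})-A_j(\tau_n)=\bar H_i(n')-\bar H_j(n)+\oP(\sqrt\rho).
\]
Under (A4), both sides also equal $S(n')^\alpha q_i-Sn^\alpha q_j+\oP(\sqrt\rho)$.
\end{lemma}

\begin{proof}
We start with a smoothing estimate. Let $Q$ be a random function on $\R$ and put $G(s):=\int_{-\infty}^s|Q|$. Suppose that there are events $\Omega'$, of probability arbitrarily close to one, such that
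\begin{equation}\label{eq:G}
\E(G(s)\mathbf 1_{\Omega'})\le C_{\Omega'}e^{\alpha s/2}\quad\text{for all }s\in\R.
\end{equation}
With $Q_i(s):=\E'Q(s-U_{1,i})$, we claim that
\begin{equation}\label{eq:smooth}
\sup_{(i,n')\in\calW_L}|Q_i(\kappa_{n'})-Q_j(\kappa_n)|=\OP(\delta\sqrt k)=\oP(\sqrt\rho).
\end{equation}
Since $f_{1,3}$ is Lipschitz, $|Q_j'(s)|\le C\E'G(s-U_{3,j})$, and this bound is nondecreasing in $s$. We have $Q_i(\kappa_{n'})=\E'Q_j(\kappa_{n'}-\Delta(i)-\delta D(i))$. By (A3) and \eqref{eq:side}, almost surely for large $n$, $|\kappa_{n'}-\Delta(i)-\kappa_n|\le(L+1)\delta$ on $\calW_L$. Put $Y:=L+1+D^*$. On $\{\kappa_n\le\log n+B\}$, the supremum in \eqref{eq:smooth} is then at most
\[
C\delta\,\E'\left[Y\,G(\log n+B+\delta Y-U_{3,j})\right].
\]
By \eqref{eq:G} and \eqref{eq:Dstar}, the expectation of this bound on $\Omega'$ is at most $C\delta n^{\alpha/2}\E'e^{-\alpha U_{3,j}/2}$. By Jensen's inequality this is at most $C\delta\sqrt k$, which proves \eqref{eq:smooth}.

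We also note two bounds. Since $e^{\alpha\Delta(i)}q_i/q_j\le e^{\delta^2}$, we have $(n')^\alpha q_i\le Ck$ on $\calW_L$. By Lemma \ref{lem:scales}, $kn^{-1/2}=o(\sqrt\rho)$.

Let $N_0(s):=\#\{\ell:\kappa_{\nu_\ell}\le s\}$, so that $\bar H_i(n')=\E'N_0(\kappa_{n'}-U_{1,i})$. Take first $Q(s):=N(s+Z_1)-N_0(s)$. Let $\Omega'$ be the event that $|\varepsilon_l|\le B$ and $l\eta_l\le B$ for all $l$, and $N_0(s)\le Be^{\alpha s}$ for all $s$. Since $T_\ell-Z_1=\kappa_{\nu_\ell}+\varepsilon_{\nu_\ell}$, on $\Omega'$ we have
\[
G(s)\le\sum_{\ell\le N_0(s+B)}|\varepsilon_{\nu_\ell}|.
\]
Condition on $\calF_\infty$, and use \eqref{eq:eps} and $\nu_\ell\ge\ell/C$. This gives $\E(G(s)\mathbf 1_{\Omega'})\le C\sum_{\ell\le Ce^{\alpha s}}\ell^{-1/2}$, so \eqref{eq:G} holds. For this choice of $Q$,
\[
Q_i(\kappa_{n'})=A_i(\tau_{n'}-\varepsilon_{n'})-\bar H_i(n').
\]
By Lemma \ref{lem:mean} and \eqref{eq:eps}, $A_i(\tau_{n'})-A_i(\tau_{n'}-\varepsilon_{n'})=\OP(kn^{-1/2})$ uniformly on $\calW_L$. The first assertion now follows from \eqref{eq:smooth}.

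Under (A4), take $Q(s):=N_0(s)-Se^{\alpha(s-Z_0)}$. Let $\Omega'$ be an event on which $S$, $|Z_0|$ and the implied constants in (A3) and (A4) are bounded. On $\Omega'$ we have $|Q(s)|\le Ce^{\alpha s}$ for $s<0$. The interval $[\kappa_l,\kappa_{l+1})$ has length at most $C/l$, and on it
\[
|Q|\le|K_l-Sl^\alpha|+Cl^{\alpha-1/2}.
\]
Since $\alpha-1/2\le\alpha/2$, summing over $l\le Ce^s$ gives \eqref{eq:G}. Now $Q_i(\kappa_{n'})=\bar H_i(n')-S(n')^\alpha q_i+O(kn^{-1/2})$ on $\calW_L$, and \eqref{eq:smooth} gives the second assertion.
\end{proof}

Combine \eqref{eq:decomp}, \eqref{eq:xhat}, \eqref{eq:identity} and Proposition \ref{prop:gauss}(ii). Uniformly on $\calW_L$, we obtain
\begin{equation}\label{eq:final}
H_i(n')-H_j(n)=A_i(\tau_{n'})-A_j(\tau_n)+M[\phi_{i,x(i,n')}]+\oP(\sqrt\rho).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}(i)]
For $n'=s_n(t)$ we have $x(j,n')=t+o(1)$ and $x(j+1,n')=t-1+o(1)$, locally uniformly in $t$. Subtract \eqref{eq:final} for $i=j+1$ from \eqref{eq:final} for $i=j$. By Lemma \ref{lem:center} and Proposition \ref{prop:gauss}(ii),
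\[
C_j(s_n(t))-\bar C_j(s_n(t))=M[\phi_{j,t}-\phi_{j+1,t-1}]+\oP(\sqrt\rho)
\]
locally uniformly. Under (A4) the same holds with the explicit centering. Since $D(j+1)=E_j-1$, we have $\phi_{j,t}-\phi_{j+1,t-1}=\ind{z\le t<z+E_j}$, and
\[
\int_\R\P'(z\le t<z+E_j,\ z\le t'<z+E_j)\,\d z=e^{-|t-t'|}.
\]
Proposition \ref{prop:gauss}(i) and the Cram\'er--Wold device give convergence of the finite-dimensional distributions. Proposition \ref{prop:gauss}(ii) gives tightness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(i)]
Uniformly for $u\in[0,1)$ and $|x|\le L$, we have $x(j_n(u),s_n(u,x))\to x$, and $v(j_n(u))\to u$ by (A1). As above,
\[
h_n(u,x)-\bar h_n(u,x)=M[\phi_{j_n(u),x}]+\oP(\sqrt\rho)
\]
uniformly, and under (A4) the same holds with the explicit centering. Proposition \ref{prop:gauss}(ii) gives asymptotic equicontinuity in $(u,x)$.

Since $\sup_{l\ge j}1/(\delta w_l)\to0$, Lindeberg's theorem shows that $(D(j_n(u)))_{u\in[0,1)}$ converges to $\B$ in finite-dimensional distributions. Moreover,
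\[
\mu[(\phi_{i,x}-\phi_{i',x'})^2]=\E'|x-x'-D(i)+D(i')|.
\]
For $i=j_n(u)$ and $i'=j_n(u')$, this converges to the right-hand side of \eqref{eq:SHE}, by \eqref{eq:Dstar}. Since $\phi_{j,0}=0$, polarization and Proposition \ref{prop:gauss}(i) identify the finite-dimensional limits as those of $\fh$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:rank}}
We first evaluate the centering in \eqref{eq:final}. Recall that $A_i(\tau_{n'})=\E'A_j(\tau_{n'}-\Delta(i)-\delta D(i))$ and $\E'D(i)=0$. Taylor's formula, Lemma \ref{lem:mean} and \eqref{eq:clock} give, almost surely and uniformly on $\calW_1$,
\[
A_i(\tau_{n'})-A_j(\tau_n)=(\alpha S+o(1))\,\rho\,x(i,n')+O(k\delta^2)+O(kn^{-\beta}).
\]
Both error terms are $o(\sqrt\rho)$. Indeed, $k\delta^2/\sqrt\rho=\sqrt\rho\,\delta\to0$. Also $k/\sqrt\rho=\sqrt\rho/\delta\le\min(k,\delta^{-2})$, which is $o(n^\beta)$ by Lemma \ref{lem:scales} because $\delta^{-2}=O(j)$.

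Let $u$ and $y$ range over compact subsets of $(0,1)$ and $\R$. Set
\[
\lambda_n(u):=\frac{\delta w_{j_n(u)}}{\sqrt{\alpha S\rho}},\qquad i:=j_n(u)+\lceil y\lambda_n(u)\rceil,\qquad n':=s_n(u,0).
\]
We have $\lambda_n(u)\asymp\sqrt{j/\rho}$. This is $o(j)$, and it tends to infinity because $\rho=o(\delta^{-2})$. Hence $i\in I$ for large $n$, $v(i)-v(j_n(u))\to0$, and
\[
x(i,n')=\frac{\Delta(j_n(u))-\Delta(i)+O(1/n)}\delta=-\frac{y+o(1)}{\sqrt{\alpha S\rho}}.
\]
By \eqref{eq:final} and Proposition \ref{prop:gauss}(ii), uniformly in $u$ and $y$,
\[
\frac{H_i(n')-r_n}{\sqrt{\alpha S\rho}}=\frac{M[\phi_{j_n(u),0}]}{\sqrt{\alpha S\rho}}-y+\oP(1).
\]
The left-hand side is nonnegative if and only if $X_{r_n}^\downarrow(n')\ge i$, that is, if and only if $(X^\downarrow_{r_n}(n')-j_n(u))/\lambda_n(u)\ge y$. The first term on the right is tight in the uniform norm. Therefore, uniformly in $u$,
\[
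\frac{X_{r_n}^\downarrow(s_n(u,0))-j_n(u)}{\lambda_n(u)}=\frac{M[\phi_{j_n(u),0}]}{\sqrt{\alpha S\rho}}+\oP(1).
\]
The right-hand side converges stably to $\fh(u,0)$, as shown in the proof of Theorem \ref{thm:2}(i).\qed

\section{The critical and supercritical regimes}\label{sec:crit}

\subsection{Convergence of the Poissonized model}
Suppose $\rho\to c\in[0,\infty)$. By \eqref{eq:decomp}, $\Sigma[\phi]=M[\phi]+\alpha(K_m/m^\alpha)c\,\mu[\phi]+\oP(1)$. Applying \eqref{eq:cf} to $\sqrt{\bar\rho}\,\phi$, we get for real $L$-local $\phi$
\begin{equation}\label{eq:poisson}
\E\left(e^{\ii\Sigma[\phi]}\mid\calG_{\tau_m}\right)-\exp\left(\alpha Sc\,\mu[e^{\ii\phi}-1]\right)\to0\quad\text{in probability.}
\end{equation}
Let $\mathcal D_L:=\{y\in\R^r:\min_ay_a\le L,\ \max_ay_a\ge-L\}$. For $z\in\R$ and $y\in\R^r$, write $z+y$ for $(z+y_1,\dots,z+y_r)$.

\begin{proposition}\label{prop:PP}
Let $i_1,\dots,i_r\in I$ depend on $n$, and suppose that $(D(i_1),\dots,D(i_r))$ converges in distribution to a vector $Y$. Consider those points $z_\ell+(D_\ell(i_1),\dots,D_\ell(i_r))$, $\ell\in\N$, that lie in $\mathcal D_L$. As a finite point measure they converge stably, for the weak topology. Given $\calF_\infty$, the limit is a Poisson process on $\mathcal D_L$ with intensity $\alpha Sc\int_\R\P(z+Y\in\cdot\,)\,\d z$.
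\end{proposition}

\begin{proof}
Let $F$ be bounded and continuous on $\mathcal D_L$, and zero elsewhere. The function $\phi(z,D):=F(z+(D(i_1),\dots,D(i_r)))$ is $L'$-local for some $L'$. The map $y\mapsto\int_\R(e^{\ii F(z+y)}-1)\,\d z$ is continuous and is $O(1+|y|)$. By \eqref{eq:Dstar},
\[
\mu[e^{\ii\phi}-1]\to\int_\R\E(e^{\ii F(z+Y)}-1)\,\d z.
\]
So \eqref{eq:poisson} gives convergence of the conditional characteristic functionals at every such $F$. The limiting intensity is finite, and the claim follows; see \cite[Chapter 4]{kallenberg}.
\end{proof}

\subsection{De-Poissonization}

\begin{proof}[Proof of Theorem \ref{thm:1}(ii)]
Apply Proposition \ref{prop:PP} with $(i_1,i_2)=(j,j+1)$ and $Y=(0,E_1-1)$. We have
\[
C_j(s_n(t))=\#\{\ell:z_\ell\le\hat x(j,s_n(t))<z_\ell+D_\ell(j+1)+1\}.
\]
By \eqref{eq:xhat}, the nondecreasing function $t\mapsto\hat x(j,s_n(t))$ converges locally uniformly to the identity. For $|t|\le L-2$ and large $n$, only points in $\mathcal D_L$ contribute.

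In the limit these points describe finitely many intervals. Their left endpoints come from a Poisson process of rate $\alpha Sc$, and their lengths from independent standard exponential marks. Almost surely all the endpoints are distinct and differ from $\pm(L-2)$. At such a configuration, convergence of the endpoints and of the time change implies $J_1$ convergence of the count on $[-L+2,L-2]$. The limiting count is the stationary $M/M/\infty$ queue, and $L$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(ii)]
Fix $(u_2,x_2),\dots,(u_r,x_r)$, set $(u_1,x_1):=(0,0)$, and take $L>\max_a|x_a|$. Apply Proposition \ref{prop:PP} with $i_a=j_n(u_a)$ and $Y=(\B_{u_1},\dots,\B_{u_r})$. By \eqref{eq:xhat} and \eqref{eq:identity}, for large $n$, $h_n(u_a,x_a)$ is the sum over the points $y\in\mathcal D_L$ of
\[
\ind{y_a\le x_a+o(1)}-\ind{y_1\le o(1)}.
\]
Almost surely no limiting point has $y_a=x_a$ for any $a$. The continuous mapping theorem completes the proof.
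\end{proof}

\begin{proof}[Proof of part (iii) of Theorems \ref{thm:1} and \ref{thm:2}]
Apply \eqref{eq:poisson} with $c=0$ to multiples of $\ind{|z|\le L+2+D^*}$. It follows that, with probability tending to one, no component satisfies $|z_\ell|\le L+2+D_\ell^*$. On this event, $\ind{z_\ell+D_\ell(i)\le x}=\ind{z_\ell\le0}$ for all $\ell$, all $i\in I$ and all $|x|\le L+2$. By \eqref{eq:xhat}, with probability tending to one the set of components of size at least $i$ at step $n'$ is therefore the same for all $(i,n')\in\calW_{L+3/2}$. Both statements follow.
\end{proof}

\appendix
\section{Verification of the examples}\label{sec:examples}
In the first three examples $\eta_n=1/n+O(n^{-2})$, $b\le1$ and $b\alpha<1$. So the first part of (A4) holds, and (A3) holds for every $\beta<1/2$ close enough to $1/2$.

\subsection*{Chinese restaurant process}
Here $w_j=j-\alpha$ and $\eta_n=1/(n+\theta)$. Condition (A2) is \cite[Theorem 3.8]{pitman}. A component is created with probability $(\alpha K_n+\theta)/(n+\theta)$. Hence $(K_n+\theta/\alpha)/d_n$ is a martingale, where
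\[
d_n:=\prod_{l<n}\Big(1+\frac\alpha{l+\theta}\Big)=Cn^\alpha(1+O(1/n)).
\]
Its $n$-th increment has variance $O(n^{-1-\alpha})$. So it is within $O(n^{-\alpha/2})$ of its limit in $L^2$, which gives (A4).

\subsection*{Simon's model}
With probability $p\in(0,1)$ a component is created. Otherwise a component chosen proportionally to its size grows. Here $w_j=(1-p)j$, $\eta_n=1/n$, $\alpha=1$ and $S=p$. Since $K_n-1$ is binomial, (A2) and (A4) hold.

\subsection*{Affine preferential attachment}
Start from one edge. At each step attach a new vertex to an existing one, chosen with probability proportional to $w^\circ_j$ if its degree is $j$. Sizes are degrees and $K_n=n+1$, so $\alpha=S=1$. If $w_j^\circ=j+a$ with $a>-1$, then \eqref{eq:model} holds with $w_j=(j+a)/(2+a)$ and $\eta_n=(2+a)/((2+a)n+a)$. The Barab\'asi--Albert tree is the case $a=0$.

\subsection*{Sublinear preferential attachment}
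Now let $w_j^\circ>0$ and $w_j^\circ\sim j^\gamma$ with $0<\gamma<1$. Set $w_j:=w_j^\circ/\lambda$, where $\lambda>0$ is the unique value for which $\sum_{j\ge2}q_j=1$. Then $\eta_n=1/\sum_\ell w_{X_\ell(n)}\asymp1/n$. Only the expansion of $\kappa_n$ in (A3) needs proof. The bound \eqref{eq:eps} used nothing but $\eta_n=O(1/n)$, and $N(\tau_n)=n+1$. So it suffices to show that, for some $\beta>0$ and some random $W>0$,
\begin{equation}\label{eq:CMJ}
e^{-t}N(t)=W+O(e^{-\beta t})\quad\text{almost surely.}
\end{equation}
Rates of this kind are derived from renewal theory in \cite{BBC}. We give a short proof of the form that we need.

The process $N$ is a Crump--Mode--Jagers process \cite{RTV} with two ancestors and mean reproduction measure $\mathfrak m(\d s)=\sum_{j\ge2}f_{1,j}(s)\,\d s$. By the choice of $\lambda$, $e^{-s}\mathfrak m(\d s)$ is a probability measure. It has a density. It also has an exponential moment, because $\E'e^{-U_{1,j}/2}$ decays faster than any power of $j$. For such a law, Stone's decomposition \cite[Theorem VII.2.10]{asmussen} writes the renewal measure as $\mathcal U(\d s)=\mathsf u(s)\,\d s+\mathcal U_2(\d s)$, where, for some $c_0,\epsilon>0$,
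\[
\mathsf u(s)=c_0+O(e^{-\epsilon s})\qquad\text{and}\qquad\mathcal U_2([s,\infty))=O(e^{-\epsilon s}),\qquad s\ge0.
\]
In particular $\E N(t)\le Ce^t$.

Let $J_\ell(t)$ be the number of jumps of component $\ell$ up to time $t$. Each jump creates one vertex, so
\[
N(t)=2+\mathsf M(t)+\int_0^tN(t-s)\,\mathfrak m(\d s),\qquad\mathsf M(t):=\sum_{\ell:T_\ell\le t}\left(J_\ell(t)-\mathfrak m([0,t-T_\ell])\right).
\]
The terms of $\mathsf M(t)$ are centered and orthogonal, by Lemma \ref{lem:dec}(i) with $R_\ell=T_\ell$ and truncation. Since $\P'(U_{1,j}\le s)\le e^{s/2}\E'e^{-U_{1,j}/2}$, the conditional second moment of the $\ell$-th term is at most $Ce^{(t-T_\ell)/2}$. Hence $\E\mathsf M(t)^2\le Ce^t$.

Put $g(s):=e^{-s}(2+\mathsf M(s))$, so that $\|g(s)\|_{L^2(\P)}\le Ce^{-s/2}$. Solving the renewal equation gives $e^{-t}N(t)=\int_{[0,t]}g(t-s)\,\mathcal U(\d s)$. With $W:=c_0\int_0^\infty g(s)\,\d s$, Minkowski's inequality yields
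\[
\|e^{-t}N(t)-W\|_{L^2(\P)}\le Ce^{-2\beta t}
\]
for some $\beta\in(0,1/2)$. Apply the Borel--Cantelli lemma at the times $t=\beta^{-1}\log r$, $r\in\N$, with threshold $1/r$, and interpolate using the monotonicity of $N$. This proves the estimate in \eqref{eq:CMJ}.

Finally, $\E W=2c_0>0$. An ancestor has infinitely many children, and the limits attached to their subtrees are i.i.d.\ with positive mean. The variable $W$ is positive as soon as one of these limits is. Hence $W>0$ almost surely.

\end{document}
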